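# The classification of finite CI-groups with respect to ternary relational structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all finite CI-groups with respect to colour ternary relational structures. This extends the theorem of Dobson and Spiga on the groups $\mathbb Z_2^3\times\mathbb Z_p$ to arbitrary finite groups, and settles the cases left open by Dobson, Morris, Muzychuk and Spiga.

## 1. Introduction

A *colour ternary relational structure* on a finite set $\Omega$ is a finite list of subsets of $\Omega^3$. Isomorphisms must respect each member of the list. (Requiring the subsets to be disjoint changes nothing: pass to their Boolean atoms.) A structure on a group $R$ is a *Cayley structure* if all left translations are automorphisms. We call $R$ a *CI$^{(3)}$-group* if any two isomorphic Cayley structures on $R$ are isomorphic by an automorphism of $R$.

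Call $n\ge1$ *admissible* if $n$ is odd and $\gcd(n,\varphi(n))=1$. Such an $n$ is squarefree, and every group of order $n$ is cyclic. For odd $m>1$, let $\mathrm{Dic}_{4m}=\mathbb Z_m\rtimes\mathbb Z_4$, with a generator of $\mathbb Z_4$ acting by inversion.

### Previous results

Babai [1] proved that dihedral groups of order $2p$ are CI$^{(3)}$. Pálfy [9] proved that a group of order $n$ is a CI-group for relational structures of all arities exactly when $n=4$ or $\gcd(n,\varphi(n))=1$. Dobson [3] gave a list of candidates for CI$^{(3)}$-groups, which was shortened in [10] and [6].

Dobson and Spiga [6, Theorem A], building on [4], proved that for a prime $p$ the group $\mathbb Z_p\times\mathbb Z_2^3$ is CI$^{(3)}$ if and only if $p\ne3,7$. They also proved that $\mathbb Z_p\times\mathbb Z_2^2$ is CI$^{(3)}$ if and only if $p\neq3$, and showed by computer that $\mathbb Z_2^5$ is not CI$^{(3)}$.

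The strongest subsequent result is due to Dobson, Morris, Muzychuk and Spiga [5]. They determined the CI$^{(3)}$-groups $C\times D$ with $C$ cyclic and $D$ either dihedral, or dicyclic of order prime to $3$. They left open the nonabelian candidates involving $Q_8$ or a dicyclic factor of order divisible by $3$. Their results also do not decide the remaining abelian candidates.

### The result

**Theorem 1.** *A finite group is a CI$^{(3)}$-group if and only if it is isomorphic to one of the following. Here $n$ is admissible, $p$ is prime, and the actions in semidirect products may be trivial.*

- **(a)** $\mathbb Z_n$ *or* $\mathbb Z_n\rtimes\mathbb Z_2$.
- **(b)** $\mathbb Z_n\rtimes\mathbb Z_4$, *where every prime divisor of $n$ is $3$ modulo $4$, and the order of the derived subgroup is either $3$ or prime to $3$.*
- **(c)** $\mathbb Z_n\times\mathbb Z_2^2$, *where $3\nmid n$ and $n$ has at most two prime divisors.*
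- **(d)** $Q_8$, *or* $\mathbb Z_p\times Q_8$ *with $p\equiv3\pmod4$ and $p\ne3$.*
- **(e)** $\mathbb Z_2^3$, *or* $\mathbb Z_p\times\mathbb Z_2^3$ *with $p\ne3,7$ (including $p=2$).*

The new negative results are that, for distinct odd primes $p,q,r$, none of
$$\mathbb Z_p\times\mathbb Z_2^4,\quad \mathbb Z_{pq}\times\mathbb Z_2^3,\quad \mathbb Z_{pq}\times Q_8,\quad \mathbb Z_{pqr}\times\mathbb Z_2^2,\quad \mathrm{Dic}_{12p}\ (p>3)$$
is CI$^{(3)}$. The new positive result is that every candidate surviving these and the earlier obstructions is CI$^{(3)}$. This includes the groups $\mathbb Z_n\times\mathrm{Dic}_{12}$ in (b), $\mathbb Z_{pq}\times\mathbb Z_2^2$ in (c), and $\mathbb Z_p\times Q_8$ in (d). As in [5] and [6, Theorem A], the classification concerns colour structures.

We quote [6, Theorem A] for the fact that the groups in (e) are CI$^{(3)}$. Its case $p=2$ is the only computer calculation we rely on. Apart from standard group theory, we also use Babai's criterion and the classification of primitive groups containing an element with one cycle or two equal cycles [7, 8]. The latter depends on the classification of finite simple groups. The other known cases of Theorem 1 are reproved along the way.

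## 2. Preliminaries

Permutations act on the left. We write $G^\Delta$ for the group induced by $G$ on an invariant set or partition $\Delta$.

The *3-closure* $G^{(3)}$ of $G\le\mathrm{Sym}(\Omega)$ consists of the permutations that agree with some element of $G$ on each set of at most three points. It preserves every $G$-invariant partition. The *3-closed* groups, those with $G=G^{(3)}$, are exactly the automorphism groups of colour ternary structures.

**Lemma 2.**

1. *(Babai [1].) A group is CI$^{(3)}$ if and only if any two regular subgroups $R,T\le \mathrm{Sym}(\Omega)$ isomorphic to it are conjugate in $\langle R,T\rangle^{(3)}$.*
2. *If $R$ is CI$^{(3)}$, then subgroups of equal order are equivalent under $\mathrm{Aut}(R)$, and all subgroups and quotients of $R$ are CI$^{(3)}$.*
3. *Let $\Delta$ be a $G$-invariant partition. If the pointwise stabiliser in $G$ of some two points acts trivially on $\Delta$, then $(G^{(3)})^\Delta=G^\Delta$. In particular, a group with a trivial two-point stabiliser is 3-closed.*

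*Proof.* (2) Binary relations can be encoded as ternary ones. The left coset relations of two subgroups of equal order are isomorphic Cayley structures, which gives the first claim.

Given isomorphic Cayley structures on a subgroup $A$, copy them to all left cosets of $A$. Given isomorphic Cayley structures on a quotient $R/A$, take their full preimages. In either case add the coset relation of $A$. The resulting Cayley structures on $R$ are isomorphic. An automorphism of $R$ carrying one to the other preserves $A$ and induces the required automorphism.

(3) Multiply $g\in G^{(3)}$ by an element of $G$ so that it fixes the two points. At any third point it then agrees with an element of their stabiliser. ∎

## 3. Necessity

### 3.1. Known obstructions

The obstructions in the next lemma are essentially known [3, 5, 6, 9]. We include a short proof.

**Lemma 3.**

1. *The groups $\mathbb Z_8$, and $\mathbb Z_{p^2}$ and $\mathbb Z_p^2$ for odd primes $p$, are not CI$^{(3)}$.*
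2. *Let $F$ be a finite field and let $\lambda\in F^\times$ have order $k\ge3$. The group $G(F,\lambda)$ of all maps*
$$(x,i)\mapsto(\lambda^jx+a+b\lambda^i,\ i+s)\qquad(a,b\in F,\ j,s\in\mathbb Z_k)$$
*of $F\times\mathbb Z_k$ is 3-closed. No group $F^+\rtimes\mathbb Z_k$, with a generator acting as multiplication by a power of $\lambda$, is CI$^{(3)}$.*

*Proof.* (1) Adjoin to the translation group the map $x\mapsto5x$, $x\mapsto(1+p)x$, or $(x,y)\mapsto(x,y+x)$, respectively. The resulting group is 3-closed by Lemma 2(3), and the translation group is normal in it. It has a second regular subgroup of the same isomorphism type, namely
$$\langle x\mapsto5x+1\rangle,\qquad\langle x\mapsto(1+p)x+1\rangle,\qquad\{(x,y)\mapsto(x+a,y+ax+c)\}.$$

(2) Call the sets $F\times\{i\}$ *fibres* and the sets $\{(a+b\lambda^i,i):i\in\mathbb Z_k\}$ *lines*. The group permutes the lines, and two points in different fibres lie on a unique line. So an element fixing two points fixes pointwise the fibre or line through them. The same is then true in the 3-closure.

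If an element of the closure fixes $(0,0),(1,0),(0,1)$, it therefore fixes fibre $0$ and all lines through $(0,1)$ pointwise. It thus fixes fibre $2$ pointwise, hence all lines, and is the identity. This proves 3-closedness.

Let $R=\{(x,i)\mapsto(\lambda^{es}x+a,i+s)\}$ for a fixed $e$, and let $T$ be its conjugate by $(x,i)\mapsto(\lambda^ix,i)$. Both are regular subgroups of $G(F,\lambda)$. Their unique subgroups of order $|F|$ differ, and that of $R$ is normal in $G(F,\lambda)$. So $R$ and $T$ are not conjugate. ∎

### 3.2. New obstructions

**Proposition 4.** *For any primes $p_1,p_2$, possibly equal and possibly even, neither $\mathbb Z_{p_1}\times\mathbb Z_{p_2}\times\mathbb Z_2^3$ nor $\mathbb Z_{p_1}\times\mathbb Z_{p_2}\times Q_8$ is CI$^{(3)}$.*

*Proof.* Let $V=\mathbb F_2^2$ and $\Delta=V\times\mathbb F_2$. Let $S$ be the group of maps
$$g_{s,t,c}(u,z)=(u+s,\ z+t\cdot u+c)\qquad(s,t\in V,\ c\in\mathbb F_2).$$
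The map $g_{s,t,c}\mapsto(s,t)$ is a homomorphism onto $V\times V$. Hence for each $2\times2$ matrix $A$ over $\mathbb F_2$, the set $P_A=\{g_{s,As,c}\}$ is a normal subgroup of $S$. It is regular on $\Delta$.

Since $g_{s,t,c}^2=g_{0,0,t\cdot s}$, we have $P_A\cong\mathbb Z_2^3$ for $A=0$ and $A=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Similarly $P_A\cong Q_8$ for $A=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and its transpose.

For $a\in\mathbb Z_{p_j}$ and $e,z\in\mathbb F_2$, put
$$\kappa_j(a;e,z)=\begin{cases}(-1)^ea&\text{if }p_j\text{ is odd},\\ a+ez&\text{if }p_j=2.\end{cases}$$
On $\mathbb Z_{p_1}\times\mathbb Z_{p_2}\times\Delta$, let $G$ consist of all maps
$$a_j\mapsto\kappa_j(a_j;t_j,z)+b_j(u)\quad(j=1,2),\qquad(u,z)\mapsto g_{s,t,c}(u,z),$$
where the functions $b_j:V\to\mathbb Z_{p_j}$ are arbitrary. These maps form a group, in which the parameters $t$ add under composition.

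An element fixing the points $(a_1,a_2,u,z)=(0,0,0,0)$ and $(1,1,0,1)$ has $s=t=0$ and $c=0$. By Lemma 2(3), $G^{(3)}$ induces exactly $S$ on $\Delta$.

Let $\mathbb Z_{p_1}\times\mathbb Z_{p_2}\times P_A$ act coordinatewise, and let $R_A$ be its conjugate by the map
$$a_j\mapsto\kappa_j(a_j;(Au)_j,z),\qquad (u,z)\mapsto(u,z).$$
Writing $t=As$, the conjugate of $(c_1,c_2,g_{s,t,c})$ sends $a_j$ to
$$(-1)^{t_j}a_j+(-1)^{(Au)_j+t_j}c_j\qquad\text{or}\qquad a_j+t_jz+c_j+((Au)_j+t_j)(t\cdot u+c),$$
according as $p_j$ is odd or even. Thus $R_A$ is a regular subgroup of $G$ inducing $P_A$ on $\Delta$. Distinct matrices give distinct normal subgroups $P_A$ of $S$, so the corresponding groups $R_A$ are not conjugate in $G^{(3)}$. ∎

The case $p_1=p_2=2$ is a computer-free proof that $\mathbb Z_2^5$ is not CI$^{(3)}$.

**Proposition 5.** *For distinct odd primes $p_1,p_2,p_3$, the group $\mathbb Z_{p_1p_2p_3}\times\mathbb Z_2^2$ is not CI$^{(3)}$.*

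*Proof.* Let $V=\{u\in\mathbb F_2^3:u_1+u_2+u_3=0\}$. On $\mathbb Z_{p_1}\times\mathbb Z_{p_2}\times\mathbb Z_{p_3}\times V$, let $G$ be the group of maps
$$a_j\mapsto(-1)^{t_j}a_j+b_j(u_j),\qquad u\mapsto u+s,$$
with $s,t\in V$ and arbitrary functions $b_j:\mathbb F_2\to\mathbb Z_{p_j}$.

It contains the translation group $R$, and the conjugate $T$ of $R$ by the map $a_j\mapsto(-1)^{u_j}a_j$. The subgroups of order $p_1p_2p_3$ in $R$ and $T$ differ, and the first is normal in $G$. So it suffices to show that $G$ is 3-closed.

Let $g\in G^{(3)}$. Since $G^V$ is regular, we may assume that $g$ does not change $u$. The fibres of $(a,u)\mapsto(a_j,u_j)$ form a $G$-invariant partition, and the dihedral group on $\mathbb Z_{p_j}$ is 3-closed by Lemma 2(3). Hence $g$ has the form
$$a_j\mapsto(-1)^{e_j(u_j)}a_j+b_j(u_j).$$
The two points with $u=0$ and $a=(0,0,0)$ or $(1,1,1)$ show that $(e_1(0),e_2(0),e_3(0))\in V$. Multiplying by an element of $G$, we may assume that all $e_j(0)$ and all $b_j$ vanish.

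An element of $G$ agreeing with $g$ on the three points
$$(a;u)=(0,0,0;\,0,0,0),\quad(1,0,0;\,0,1,1),\quad(0,1,1;\,1,0,1)$$
must have $t=(0,0,e_3(1))$. Since $t\in V$, we get $e_3(1)=0$. By symmetry $e_1(1)=e_2(1)=0$, so $g=1$. ∎

The last obstruction comes from a group of degree $12$, which we will meet again. Let $\omega$ generate $\mathbb F_4^\times$, and define permutations of $\mathbb F_4\times\mathbb Z_3$ by
$$\rho(x,i)=(x,i+1),\qquad\mu(x,i)=(\omega x,i),\qquad\iota(x,i)=(x^2,-i),$$
$$y(x,i)=(x^2+\omega,-i),\qquad\gamma(x,i)=(\omega^ix,i).$$
Identify $c\in\mathbb F_4^3$ with the *shift* $(x,i)\mapsto(x+c_i,i)$, and put
$$C=\{(a+b\omega^i)_i:a,b\in\mathbb F_4\},\qquad H^+=C\langle\mu,\rho\rangle,\qquad H=H^+\langle\iota\rangle.$$
Then $H^+=G(\mathbb F_4,\omega)$ has index $2$ in $H$.

The groups $D=\langle\rho,y\rangle$ and $D^*=\gamma D\gamma^{-1}$ are regular copies of $\mathrm{Dic}_{12}$. Their involutions are the shifts $(1,1,1)$ and $(1,\omega,\omega^2)$. Since $\gamma\rho\gamma^{-1}=\mu\rho$ and $\gamma\iota\gamma^{-1}=\iota$, we have $\langle D,D^*\rangle=H$. The constant shifts form a normal subgroup of $H$, so $D$ and $D^*$ are not conjugate in $H$.

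**Proposition 6.** *For every prime $p>3$, the group $\mathrm{Dic}_{12p}$ is not CI$^{(3)}$.*

*Proof.* Let $\chi:H\to\{\pm1\}$ have kernel $H^+$. Let $G$ be the group of maps
$$(a,\delta)\mapsto(\chi(h)a+c,\ h\delta)\qquad(c\in\mathbb Z_p,\ h\in H)$$
on $\mathbb Z_p\times(\mathbb F_4\times\mathbb Z_3)$. The preimages of $D$ and $D^*$ are regular copies of $\mathrm{Dic}_{12p}$ that are not conjugate in $G$.

An element of $G^{(3)}$ acts separately on the two coordinates, and acts on the first as an element of the dihedral group. Modulo $G$, it therefore has the form $(a,\delta)\mapsto(a,\sigma\delta)$. The triples $(0,\delta_1),(1,\delta_2),(0,\delta_3)$ show that $\sigma\in(H^+)^{(3)}$, which equals $H^+$ by Lemma 3. So $G$ is 3-closed. ∎

### 3.3. Proof of necessity in Theorem 1

Let $R$ be CI$^{(3)}$. We use Lemma 2(2) throughout. By Lemma 3(1), the odd part $n$ of $|R|$ is squarefree.

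Suppose $R$ has no normal 2-complement. By Frobenius' theorem, an element of odd prime order $q$ normalises but does not centralise some 2-subgroup. It acts nontrivially on an irreducible summand of the Frattini quotient of that subgroup. This gives a section $F^+\rtimes\mathbb Z_q$ excluded by Lemma 3(2).

Hence $R=O\rtimes P$, with $|O|=n$ and $P$ a 2-group. The group $O$ is solvable, so it has a subgroup of order $pq$ for any two prime divisors $p,q$ of $n$. Lemma 3(2) gives $q\nmid p-1$. Thus $n$ is admissible and $O$ is cyclic.

The group $P$ does not contain $\mathbb Z_8$, and does not contain both $\mathbb Z_4$ and $\mathbb Z_2^2$. So it is elementary abelian, $\mathbb Z_4$, or $Q_8$. In the last two cases, Lemma 3(2) with $k=4$ shows that all prime divisors of $n$ are $3$ modulo $4$. If $P$ is cyclic, Proposition 6 now places $R$ in (a) or (b).

Let $P$ be noncyclic. If it acted nontrivially on a Sylow subgroup of $O$, then one of its subgroups of index $2$ would centralise that Sylow subgroup and another would not. These two subgroups would be inequivalent under $\mathrm{Aut}(R)$. Hence $R=O\times P$.

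Lemma 3(2) excludes the sections $\mathbb Z_3\times\mathbb Z_2^2$ and $\mathbb Z_7\times\mathbb Z_2^3$. If $|P|=4$, Proposition 5 gives (c). If $|P|\ge8$, Proposition 4 shows that $|R|/8$ is $1$ or prime, which gives (d) or (e). ∎

## 4. Aligning subgroups of odd order

Let $\mathcal K$ be the class of groups in (a)–(d). It is closed under subgroups and quotients, and contains no group of order $24$. Each $R\in\mathcal K$ has the following properties.

- It has a cyclic subgroup of index at most $2$ and a cyclic normal 2-complement $O(R)$.
- It has a unique subgroup $R_p$ of order $p$ for each odd prime $p$ dividing $|R|$.
- Each of its 2-subgroups is normal or is a Sylow subgroup.

From now on $R,T\in\mathcal K$ are regular on $\Omega$, and $G=\langle R,T\rangle$. To *adjust* means to replace $T$ by a $G$-conjugate and redefine $G$. This can only shrink $G$.

Two semiregular groups are *aligned* if they have the same orbits and induce the same group on each orbit. If $N\trianglelefteq R$ and $N^*\trianglelefteq T$ are aligned, then $G$ normalises
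$$U=\prod_\Gamma N^\Gamma,$$
the product being over the $N$-orbits. Conjugating $T$ by any permutation normalising $U$, and in particular adjusting, preserves this alignment.

Lemmas 7 and 8 follow the strategy of Pálfy [9] and of [5, Sections 3–5]. We prove the form we need.

**Lemma 7.** *Let $X$ be primitive of degree $b$, not a prime power, with a regular subgroup in $\mathcal K$. Then $X$ is almost simple. Moreover, for some odd prime $q\mid b$, all semiregular subgroups of order $q$ in $X$ are conjugate under the socle $\Sigma$ of $X$.*

*Proof.* The group $X$ contains a $b$-cycle or an element with two cycles of length $b/2$. The odd part of $b$ is admissible and greater than $1$, so $b$ is not a square.

By [7, Theorem 4.1] and [8, Theorem 3.3], a primitive group containing such an element, whose degree is neither a prime power nor a square, is almost simple and satisfies one of the following:

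- $\Sigma=A_b$ in its natural action;
- $\mathrm{PSL}_d(r)\le X\le\mathrm{P\Gamma L}_d(r)$ and $b=(r^d-1)/(r-1)$;
- $(\Sigma,b)$ is $(A_5,10)$ or $(M_{22},22)$;
- $(X,b)$ is $(M_{12},12)$ or $(M_{24},24)$.

For $A_b$, take any odd prime $q\mid b$. A semiregular element of order $q$ is centralised by an odd permutation interchanging two of its cycles, so all such elements are $A_b$-conjugate.

For $A_5$ and $M_{22}$, take $q=5$ and $q=11$ and use Sylow's theorem. In $M_{12}$, the fixed-point-free elements of order $3$ form one conjugacy class [2]. Degree $24$ does not occur.

In the projective case write $r=\ell^f$ with $\ell$ prime. By Zsigmondy's theorem, $\ell^{df}-1$ has a primitive prime divisor $q$, since the exceptions would give $b\in\{9,21,63\}$ or $b$ a power of $2$. Then $q\mid b$ and $q\equiv1\pmod{df}$. So $q$ is odd and does not divide $f(r-1)$, hence does not divide $|X:\Sigma|$. A Sylow $q$-subgroup of $\mathrm{GL}_d(r)$ lies in a Singer cycle and is cyclic. Sylow's theorem finishes the proof. ∎

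**Lemma 8.** *Suppose the largest prime divisor $p$ of $|\Omega|$ is odd. If $|\Omega|\ne12$, we can adjust so that $R_p$ and $T_p$ are aligned. The same holds if $|\Omega|=12$ and $R\cong T$, except possibly when $R\cong\mathrm{Dic}_{12}$ and $G$ has blocks of size $4$ but none of size $2$.*

*Proof.* We use induction on $|\Omega|$. It is enough to make all orbits of $\langle R_p,T_p\rangle$ shorter than $p^2$. Indeed, by Sylow's theorem we can then adjust so that this group is a $p$-group, whose orbits must all have length $p$.

*Case 1: $G$ has a system of blocks of size $b$, where $b$ is prime, or $b=4$ and $p>3$.*

If $b=p$, then $R_p$ and $T_p$ fix every block and we are done. Otherwise $b<p$. A block stabiliser in $R$ is normal or is a Sylow 2-subgroup. So either $R$ or $O(R)$ induces on the blocks a regular group in $\mathcal K$ containing the image of $R_p$. The same holds for $T$.

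The number of blocks is not $12$, since that would force $p=3$ and $|\Omega|=24$. By induction we can adjust so that $R_p$ and $T_p$ have the same orbits on blocks. The orbits of $\langle R_p,T_p\rangle$ then have length at most $pb<p^2$.

For the remaining cases, choose a block $B$ minimal subject to $b=|B|>1$, allowing $B=\Omega$.

*Case 2: $b$ is not a prime power.*

Apply Lemma 7 to the primitive group induced on $B$, obtaining a prime $q$ and a socle $\Sigma_B$. Let $K$ be the kernel of $G$ on the block system. Then $R_q,T_q\le K$, so $K^B$ is nontrivial and contains $\Sigma_B$.

Let $K_{(B)}$ be the kernel of $K$ on $B$. Call blocks $B,B'$ *linked* if $K_{(B)}=K_{(B')}$. These kernels all have the same order. So if $B'$ is not linked to $B$, then $K_{(B')}$ induces on $B$ a nontrivial normal subgroup of $K^B$, which contains $\Sigma_B$.

If two normal subgroups of $K$ induce groups containing $\Sigma_B$, then so does their intersection, because it contains their commutator. Hence every element of $\Sigma_B$ is induced by an element of $K$ that is trivial on all blocks not linked to $B$.

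We can therefore adjust independently on the classes of linked blocks, so that $R_q^B=T_q^B$ for one block $B$ in each class. This equality says that $R_qK_{(B)}=T_qK_{(B)}$, so it holds throughout the class. The common orbits of $R_q$ and $T_q$ are now blocks of $G$, and Case 1 applies.

*Case 3: $b=8$, or $b=4$ and $|\Omega|=12$.*

Outside the stated exception and Case 1, both $R$ and $T$ are isomorphic to $\mathbb Z_p\times Q_8$, or both to $\mathbb Z_{12}$. The blocks are the orbits of their Sylow 2-subgroups. Adjust so that these subgroups generate a 2-group.

On each block this 2-group preserves a partition into pairs. The pairs must be the cycles of the unique involution of $R$, and also those of the unique involution of $T$. The two involutions therefore coincide, and Case 1 applies with blocks of size $2$. ∎

**Lemma 9.** *Let $N\times M\trianglelefteq R$ and $N^*\times M^*\trianglelefteq T$ have odd order. Suppose that $N,N^*$ are aligned, and that $M,M^*$ induce aligned groups on the set $\Delta$ of $N$-orbits. Then we can adjust so that $NM$ and $N^*M^*$ are aligned.*

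*Proof.* Put $k=|N|$ and $l=|M|$, so that $kl$ is admissible. The kernel of $G$ on $\Delta$ embeds in a power of $\mathbb Z_k\rtimes\mathbb Z_k^\times$. It is therefore solvable, of order prime to $l$.

The group $Y=\langle M,M^*\rangle$ induces an abelian group on $\Delta$, so it is solvable. By Hall's theorem we can adjust by an element of $Y$ so that every prime divisor of $|\langle M,M^*\rangle|$ divides $l$. The hypotheses are preserved.

Let $\Gamma$ be an orbit of $NM$, and hence of $N^*M^*$. By coprimality, $\langle M,M^*\rangle^\Gamma$ acts faithfully on the $N$-orbits in $\Gamma$. Thus $M^\Gamma=(M^*)^\Gamma$. The centraliser of this group in $U^\Gamma$ has order $k$ and contains both $N^\Gamma$ and $(N^*)^\Gamma$. So these are equal too. ∎

We now identify the exception in Lemma 8.

**Lemma 10.** *If $R\cong T\cong\mathrm{Dic}_{12}$, we can adjust so that either $R_3,T_3$ are aligned, or $(R,T)=(D,D^*)$ in suitable coordinates.*

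*Proof.* We may assume that $G$ has blocks of size $4$. The subgroups of order $4$ in $\mathrm{Dic}_{12}$ are conjugate. So we may take $R=D$ with blocks $\mathbb F_4\times\{i\}$, and $T$ is conjugate to $D$ in the full stabiliser $S_4\wr S_3$ of this system.

This wreath product acts by conjugation on the $27$ shifts $(\omega^{t_i})_i$, where $t\in\mathbb F_3^3$. The action has kernel $\mathbb F_4^3$. It is affine in $t$, with signed permutation matrices as linear parts. The involution of $R$ corresponds to $t=0$. The element $\rho$ permutes coordinates cyclically, $y$ acts as $t\mapsto(-t_{-i})_i$, and $\gamma$ acts as translation by $\tau=(0,1,2)$.

The linear parts of $R$ and $T$ are subgroups of order $6$ in the group of signed permutation matrices of determinant $1$, which is isomorphic to $S_4$. Two such subgroups are conjugate in the group they generate. We adjust so that they are equal.

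Let $t$ correspond to the involution of $T$. Since $T$ fixes $t$, it acts on $\mathbb F_3^3$ as the conjugate of $R$ by translation by $t$. Hence $G$ induces all translations by the $R$-submodule
$$J=\langle(r-1)t:r\in R\rangle.$$
By adjusting, we can change $t$ by any element of $J$. If $t\in J$, we can make the involutions of $R$ and $T$ equal. Then $G$ has blocks of size $2$ and Lemma 8 applies.

If $\sum t_i\ne0$, then $(y-1)t$ has nonzero coordinate sum. Its cyclic shifts span $\mathbb F_3^3$, so $t\in J$. If $t$ is constant, then $t=(y-1)t\in J$.

In the remaining case $t$ is $\pm\tau$ plus a constant vector, and $(\rho-1)t$ is a nonzero constant vector. So we may assume $t=\pm\tau$. The coordinate change $i\mapsto-i$ normalises $D$, so we may assume $t=\tau$. This means that
$$\mathbb F_4^3\,T=\mathbb F_4^3\,D^*.$$

Consequently $\mathbb F_4^3G=\mathbb F_4^3\rtimes\langle\mu,\rho,\iota\rangle$. A Sylow 3-subgroup $E$ of $G$ containing $\rho$ has the form $c\langle\mu,\rho\rangle c^{-1}$ for a shift $c$. The elements $c\rho c^{-1}$ and $\rho$ of $E$ agree modulo shifts, so they are equal, and $c$ is constant. Constant shifts normalise $D$, so after changing coordinates we have $E=\langle\mu,\rho\rangle$.

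Since $T_3\le(G\cap\mathbb F_4^3)E$, we can adjust by a shift so that $T_3\le E$. Then $T_3=\langle\mu\rho\rangle$.

Now $\gamma^{-1}T\gamma$ contains $\rho$, the shift $(1,1,1)$, and an element $(x,i)\mapsto(x^2+c_i,-i)$ of order $4$. This element inverts $\rho$, so the $c_i$ have a common value $c$. Squaring gives $c^2+c=1$, so the element is $y^{\pm1}$. Thus $T=D^*$. ∎

## 5. Constructing elements of the 3-closure

In this section $R\cong T$, with $R=N\rtimes R_0$ and $T=N^*\rtimes T_0$, where $N,N^*$ are aligned and have odd order $n$. Put $L=\langle R_0,T_0\rangle$. We assume one of the following.

- **(I)** $L$ is a 2-group.
- **(II)** $R=N\times R_0$, $R_0\cong\mathrm{Dic}_{12}$, and $L$ is a $\{2,3\}$-group.

### Coordinates

The stabiliser in $L$ of an $N$-orbit acts on it by affine maps of $\mathbb Z_n$. Its order is prime to $n$, so averaging gives a fixed point. The $L$-orbit $\Delta$ of that point meets each $N$-orbit exactly once.

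We may thus write $\Omega=\mathbb Z_n\times\Delta$, with $N$ and $N^*$ consisting respectively of the maps
$$(a,\delta)\mapsto(a+c,\delta),\qquad(a,\delta)\mapsto(a+c\,v(\delta),\delta)\qquad(c\in\mathbb Z_n).$$
Here $v:\Delta\to\mathbb Z_n^\times$ is normalised by $v(\delta_0)=1$ at a chosen point $\delta_0$. Each $s\in L$ acts as
$$s(a,\delta)=(m_s(\delta)a,\ s\delta),$$
with *multipliers* $m_s(\delta)\in\mathbb Z_n^\times$ satisfying $m_{ss'}(\delta)=m_s(s'\delta)m_{s'}(\delta)$.

Let $\varepsilon:R_0\to\mathbb Z_n^\times$ and $\varepsilon^*:T_0\to\mathbb Z_n^\times$ describe the conjugation actions on $N$ and $N^*$. Their values are $\pm1$ modulo each prime dividing $n$, and
$$m_r(\delta)=\varepsilon(r)\quad(r\in R_0),\qquad m_t(\delta)=\varepsilon^*(t)\frac{v(t\delta)}{v(\delta)}\quad(t\in T_0).\tag{1}$$

For a prime $p\mid n$, let $L$ act on functions $f:\Delta\to\mathbb F_p$ by $(sf)(s\delta)=m_s(\delta)f(\delta)$. Let $W_p$ be the submodule generated by $1$ and $v\bmod p$. For each $f\in W_p$, the map adding $f(\delta)$ to the $p$-component of $a$ lies in $G$, since it is a product of conjugates of elements of $N$ and $N^*$.

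Write $\delta\sim_p\delta'$ if every function in $W_p$ takes equal values at $\delta$ and $\delta'$. Since $s^{-1}1=1/m_s$, the functions $v$ and $m_s$ are constant modulo $p$ on each $\sim_p$-class. It follows that $\sim_p$ is $L$-invariant.

**Lemma 11.** *If $R_0$ is not elementary abelian, all multipliers and all values of $v$ are $\pm1$ modulo each prime $p\mid n$. In all cases, functions in $W_p$ take arbitrary prescribed values on any set of at most three pairwise $\sim_p$-inequivalent points.*

*Proof.* Suppose $R_0$ is not elementary abelian. Then $p\equiv3\pmod4$, and in (II) admissibility also gives $p\not\equiv1\pmod3$. So every homomorphism from a subgroup of $L$ to $\mathbb F_p^\times$ takes values in $\{\pm1\}$. Apply this to $s\mapsto m_s(\delta)$ on $L_\delta$. Since $L=R_0L_\delta$, the first claim follows from (1). In this case $W_p$ is spanned by $\{\pm1\}$-valued functions.

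If $R_0$ is elementary abelian (possibly trivial), then by (1) the space $W_p$ is a submodule of the regular permutation module of $R_0$. It is spanned by characters, which are again $\{\pm1\}$-valued.

We must show that evaluations at the given points are linearly independent on $W_p$. For at most two points this follows from $1\in W_p$. Suppose that $\sum_{i=1}^3c_if(\delta_i)=0$ for all $f\in W_p$. Some $\{\pm1\}$-valued $f\in W_p$ is nonconstant on the triple, say $f(\delta_1)=-f(\delta_2)=-f(\delta_3)$. Together with $\sum c_i=0$, this gives $2c_1=0$. The two-point case then gives $c_2=c_3=0$. ∎

For a triple $(\delta_1,\delta_2,\delta_3)\in\Delta^3$, let $I_p$ be the set of indices $i$ such that $\delta_i\sim_p\delta_j$ for some $j\ne i$. It is either empty, or has at least two elements and indexes points of a single $\sim_p$-class.

**Lemma 12.** *Let $g(a,\delta)=(m(\delta)a,\sigma\delta)$, where $m:\Delta\to\mathbb Z_n^\times$ and $\sigma\in\mathrm{Sym}(\Delta)$. Suppose that for every triple in $\Delta^3$ some $s\in L$ agrees with $\sigma$ on it and satisfies*
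$$m_s(\delta_i)\equiv m(\delta_i)\pmod p\qquad\text{for all }p\mid n\text{ and }i\in I_p.$$
*Then $g\in G^{(3)}$.*

*Proof.* Given three points $(a_i,\delta_i)$, choose such an $s$. Then $s^{-1}g$ sends them to points $(a_i+b_i,\delta_i)$, where $b_i\equiv0\pmod p$ for $i\in I_p$. By Lemma 11 there is $f_p\in W_p$ with $f_p(\delta_i)\equiv b_i\pmod p$ for all $i$. The product of the corresponding elements of $G$ agrees with $s^{-1}g$ on the three points. ∎

For cyclic $R_0$, the next lemma is essentially due to Dobson [3, Corollaries 15 and 28].

**Lemma 13.** *In case (I), if $R_0^\Delta=T_0^\Delta$, then $R$ and $T$ are conjugate in $G^{(3)}$.*

*Proof.* If $r\in R_0$ and $t\in T_0$ act identically on $\Delta$, then $\varepsilon(r)=\varepsilon^*(t)$. Indeed, both actions are trivial if $R_0$ is noncyclic. If $R_0$ is cyclic, a generator inverts exactly the noncentral Sylow subgroups of $N$, and $R\cong T$.

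By (1), the map $d(a,\delta)=(v(\delta)a,\delta)$ therefore satisfies $dRd^{-1}=T$. We check that $d\in G^{(3)}$.

For any triple, the nonempty sets $I_p$ have a common index $i$. If $R_0$ is cyclic, this holds because its invariant partitions, and hence the relations $\sim_p$, form a chain. Otherwise $n$ has at most two prime divisors, and two subsets of $\{1,2,3\}$ of size at least two must meet.

Choose $t\in T_0$ with $t\delta_i=\delta_0$, and $r\in R_0$ with the same action on $\Delta$. Then $s=t^{-1}r$ is trivial on $\Delta$, and $m_s(\delta_i)=v(\delta_i)$ by (1). Both $m_s$ and $v$ are constant modulo $p$ on $\sim_p$-classes, so Lemma 12 applies. ∎

For $\delta,\eta\in\Delta$, define the subgroup
$$\Lambda(\delta,\eta)=\{m_s(\delta):s\in L_\delta\cap L_\eta\}\le\mathbb Z_n^\times.$$

**Lemma 14.** *Suppose there is an equivalence relation $\sim$ on $\Delta$ such that:*

1. *for each $p\mid n$, either $\sim_p$ equals $\sim$, or all multipliers are $1$ modulo $p$;*
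2. *$\delta\sim\delta'$ implies $L_\delta=L_{\delta'}$;*
3. *for each $\delta$, the groups $\Lambda(\delta,\eta)$, $\eta\in\Delta$, form a chain.*

*Then for every $\sigma\in(L^\Delta)^{(3)}$, the group $G^{(3)}$ contains a map $(a,\delta)\mapsto(m(\delta)a,\sigma\delta)$.*

*Proof.* By condition 1, multipliers are constant on $\sim$-classes. For each class choose a representative $\delta$, a point $\delta^*$ with $\Lambda(\delta,\delta^*)$ least, and $s_0\in L$ agreeing with $\sigma$ on $\delta,\delta^*$. Define $m=m_{s_0}$ on this class.

We verify the hypothesis of Lemma 12. If no two entries of a triple are $\sim$-equivalent, any $s\in L$ agreeing with $\sigma$ on the triple works.

Otherwise two entries lie in the class of a representative $\delta$. Call the third entry $\eta$, and choose $s\in L$ agreeing with $\sigma$ on $\delta,\delta^*,\eta$. Then $s^{-1}s_0$ fixes $\delta$ and $\delta^*$, so
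$$m(\delta)/m_s(\delta)\in\Lambda(\delta,\delta^*)\le\Lambda(\delta,\eta).$$
Multiplying $s$ on the right by an element of $L_\delta\cap L_\eta$, we obtain $m_s=m$ on the class of $\delta$.

Finally, if $\delta'\sim\delta$, some element of $L$ agrees with $\sigma$ on $\delta,\delta'$. It differs from $s$ by an element of $L_\delta=L_{\delta'}$, so $s\delta'=\sigma\delta'$. Thus $s$ agrees with $\sigma$ on the triple. ∎

All maps of the form in Lemma 12 normalise $U$. Conjugating $T$ by them therefore preserves the alignment of $N$ and $N^*$.

## 6. Proof of sufficiency in Theorem 1

The groups in (e) are CI$^{(3)}$ by [6, Theorem A] and Lemma 2(2). The case $Q_8$ follows from the case $\mathbb Z_7\times Q_8$.

So let $R\cong T$ be regular groups in $\mathcal K$, not isomorphic to $Q_8$. We must show that they are conjugate in $G^{(3)}$. We may repeatedly replace $T$ by a $G^{(3)}$-conjugate, since this can only shrink $G^{(3)}$.

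### Step 1. Aligning $O(R)$ and $O(T)$

Treat the odd primes in decreasing order. At each stage, apply Lemma 8 to the action on the orbits of the subgroups already aligned, and then apply Lemma 9. By Lemma 10, this aligns $O(R)$ and $O(T)$ unless we reach the following situation.

> The Hall $\{2,3\}'$-subgroups $N,N^*$ are aligned, and on their set of orbits $\Delta=\mathbb F_4\times\mathbb Z_3$ we have $R^\Delta=D$ and $T^\Delta=D^*$.

Here the derived subgroup of $R$ has order divisible by $3$, hence equal to $3$ by (b). So $R=N\times R_0$ and $T=N^*\times T_0$, with $R_0\cong T_0\cong\mathrm{Dic}_{12}$.

The kernel $K$ of $G$ on $\Delta$ is solvable, and $G/K\cong H$ is a solvable $\{2,3\}$-group. Hence $G=KL_1$ for a Hall $\{2,3\}$-subgroup $L_1\ge R_0$. Adjust by an element of $K$ so that $T_0\le L_1$.

The preimage of $\langle\mu,\rho\rangle$ in $L_1$ is the product of $K\cap L_1$ and a Sylow 3-subgroup containing $R_3$. So we can adjust by an element of $K\cap L_1$ to make $\langle R_3,T_3\rangle$ a 3-group. We are now in case (II), with $L^\Delta=H$.

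*Lemma 14 applies with $\sim$ equal to equality.* Let $r\in R_3$ and $t\in T_3$ induce $\rho$ and $\mu\rho$. The element $r^{-1}t$ has odd order and fixes each $(0,i)\in\Delta$. By Lemma 11 its multiplier there is $1$. By (1), $v$ is therefore constant on $\{0\}\times\mathbb Z_3$.

The stabiliser of $(0,0)$ in $H$ is
$$\{(a(1+\omega^i))_i:a\in\mathbb F_4\}\,\langle\mu,\iota\rangle\cong S_4,$$
with orbits of lengths $1,3,8$. So if $\sim_p$ is not equality, its classes are unions of the sets $\mathbb F_4\times\{i\}$. Then $v$ is constant modulo $p$, and by (1) all multipliers are $1$ modulo $p$. This proves condition 1, and condition 2 is trivial.

The image of $L_\delta$ under $s\mapsto m_s(\delta)$ is abelian. Its quotient by the image of $K\cap L$ is an abelian quotient of $S_4$, so it has order at most $2$. Every $\Lambda(\delta,\eta)$ lies between these two images, which proves condition 3.

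*The involution $\theta(x,i)=(\omega^ix^2,i)$ lies in $H^{(3)}$.* Consider three points and the blocks $\mathbb F_4\times\{i\}$.

- If they lie in one block, use the fact that its stabiliser in $H$ induces $S_4$ on it.
- If they meet exactly two blocks, use the fact that $\mathrm{AGL}_1(4)$ is 2-transitive and $C$ projects onto any two coordinates. An element of $C\langle\mu\rangle$ then agrees with $\theta$ on them.
- If they meet all three blocks, regard them as a vector in $\mathbb F_4^3$. The orbits of $C\langle\mu\rangle$ on such vectors are the hyperplane $C$ and its complement. The map $\theta$ preserves both, since it sends $(a+b\omega^i)_i$ to $(b^2+a^2\omega^i)_i$.

By Lemma 14, $\theta$ lifts to an element of $G^{(3)}$ normalising $U$. Since $\theta(\mu\rho)\theta^{-1}=\rho$, conjugating $T$ by this lift makes $R_3^\Delta=T_3^\Delta$. Lemma 9 now aligns $O(R)$ and $O(T)$.

### Step 2. Sylow 2-subgroups of order at most 4

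Take $N=O(R)$ and $N^*=O(T)$. By Sylow's theorem we can adjust so that (I) holds.

A 2-subgroup of $S_4$ contains at most one regular subgroup of each isomorphism type, and the same is trivially true in degrees $1$ and $2$. So if $|R_0|\le4$, then $R_0^\Delta=T_0^\Delta$, and Lemma 13 finishes the proof.

### Step 3. The groups $\mathbb Z_p\times Q_8$

We remain in case (I), now with $n=p$. The transitive 2-group $L^\Delta$ has blocks of size $2$. These are the cycles of the involution of $R_0^\Delta$ and also of that of $T_0^\Delta$. So the two groups share their involution $\zeta$, which is central in $L^\Delta$. Both induce the regular Klein group on the four pairs.

Write $\Delta=\mathbb F_2^2\times\mathbb F_2$, with $\delta_0=(0,0)$ and $\zeta(u,z)=(u,z+1)$, so that the Klein group translates $u$. For $f:\mathbb F_2^2\to\mathbb F_2$, put
$$\sigma_f(u,z)=(u,z+f(u)).$$

Every automorphism of $Q_8/Z(Q_8)$ lifts to $Q_8$. So there is an isomorphism $\phi:R_0\to T_0$ compatible with the actions on pairs. The bijection $r\delta_0\mapsto\phi(r)\delta_0$ is some $\sigma_f$, and it conjugates $R_0^\Delta$ to $T_0^\Delta$. If $r$ translates $u$ by $w$, then $r^{-1}\phi(r)$ acts on $\Delta$ as
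$$(u,z)\mapsto(u,\ z+f(u)+f(u+w)).\tag{2}$$

The same calculation shows that $\sigma_h$ normalises $R_0^\Delta$ whenever $h$ is affine. If $f$ is affine, Lemma 13 therefore applies.

Otherwise, in any linear coordinates $u=(u_1,u_2)$, the function $f$ is $u_1u_2$ plus an affine function. Thus $\sigma=\sigma_{u_1u_2}$ also conjugates $R_0^\Delta$ to $T_0^\Delta$. By (2), and using $\zeta$, the group $L^\Delta$ contains $\sigma_h$ for every affine $h$. Any function on three points of $\mathbb F_2^2$ extends to an affine function, so $\sigma\in(L^\Delta)^{(3)}$.

We claim that, in suitable coordinates, $\sigma$ lifts to an element of $G^{(3)}$ of the form in Lemma 12.

If $v$ is constant, all multipliers are $1$, and Lemma 14 applies with $\sim$ equal to equality.

If the $\sim_p$-classes have size at most $2$, they lie within the $\zeta$-orbits. Then Lemma 14 applies with $\sim$ equal to $\sim_p$, because $\zeta$ is central and every $\Lambda(\delta,\eta)$ lies in $\{\pm1\}$.

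In the remaining case, $v$ is nonconstant and there are two classes of size $4$. Choose the coordinates so that these are $u_1=0$ and $u_1=1$. Then $v=(-1)^{u_1}$. By (1) and (2), for all $\alpha,\beta,c\in\mathbb F_2$ the group $L$ contains an element that induces $\sigma_{\alpha u_1+\beta u_2+c}$ and has constant multiplier $(-1)^\beta$.

Any triple has two entries in one class, say $u_1=k$. Consider
$$h=ku_2+\alpha(u_1+k).$$
On that class, $h$ agrees with $u_1u_2$, and the corresponding multiplier $(-1)^k$ agrees with $v$. If the third entry lies in the other class, choose $\alpha$ so that $h=u_1u_2$ there too. By Lemma 12, the map $(a,\delta)\mapsto(v(\delta)a,\sigma\delta)$ lies in $G^{(3)}$. This proves the claim.

Conjugating $T$ by the inverse of the lift gives $R^\Delta=T^\Delta$. A further adjustment by Sylow's theorem restores (I) and preserves this equality. Lemma 13 now shows that $R$ and $T$ are conjugate in $G^{(3)}$.

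By Lemma 2(1), this completes the proof of Theorem 1. ∎
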